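\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}

\title{\sc Multiplicity Jumps of the Projective Dual Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\PP^N$ be an irreducible, non-degenerate complex projective variety and let $L$ be a linear space. For every hyperplane $H\supset L$, we compute by how much the multiplicity of $X^*$ at $H$ exceeds its multiplicity at a general point of $L^\perp$. Nothing is assumed about the singularities, the dual defect or the lines of $X$. If $H$ is general among the hyperplanes containing $L$ and a general tangent space, the excess is at least the class, relative to $L$, of the main part of the tangency locus of $H$. Equality holds whenever the projection $Y$ of $X$ from $L$ is smooth along its general tangency locus, and we prove that no weaker condition on $Y$ suffices. This replaces the hypothesis in Abuaf's refinement of Bertini's theorem by a necessary and sufficient condition.
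\end{abstract}

\section{Introduction}

\subsection{Hyperplanes Tangent at a General Point}

We work over $\mathbb C$. Throughout, $X\subsetneq\PP^N$ is an irreducible, non-degenerate variety of dimension $n$ and $L\subset\PP^N$ is a linear space of codimension at least $2$. If $H,A,G$ are hyperplanes, then $h,a,g$ denote their equations, and also the corresponding points of ${\PP^N}^*$.

The conormal variety $I(X)$ has two projections, $p$ onto $X$ and $q$ onto the dual variety $X^*$. The tangency locus of $H$ is $\Tan(H,X)=p(q^{-1}(h))$. For general $h\in X^*$ it is the linear space $T_{X^*,h}^\perp$, whose dimension is the dual defect
$$\delta=\df(X)=\operatorname{codim}X^*-1.$$
We write $\mult_{L^\perp}$ for the multiplicity at a general point of $L^\perp$. A variety has multiplicity $0$ at the points which it does not contain. The subject of this paper is the \textbf{\emph{jump}}
$$j_L(H)=\mult_hX^*-\mult_{L^\perp}X^*\geq 0$$
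of a hyperplane $H\supset L$.

Let $\Tan(L,X)$ be the image in $X$ of the components of $q^{-1}(L^\perp)$ which dominate $L^\perp$. It lies in $L$ by Bertini's theorem. The shadow $\Sh_X(L)$ is the closure of the union of the $(\delta+1)$-planes of $X$ which meet $\Tan(L,X)$ in dimension $\delta$. The main theorem of Abuaf \cite{Ab} says that $j_L(H)\geq1$ for a general hyperplane $H\supset\langle L,T_{X,x}\rangle$, if $x$ is a smooth point outside $\Sh_X(L)$ and $\Tan(L,X)$. (The last restriction is implicit in \cite{Ab}; it excludes the case $L=T_{X,x}$.) This gives no value for the jump, and no information when $\Sh_X(L)=X$. In that case both behaviours occur.

\begin{exem}\label{first}
i) Let $X\subset\PP^4$ be the cubic scroll and $L$ its directrix. As observed in \cite{Ab}, we have $\Sh_X(L)=X$ and the jump is $0$.

ii) Let $X=\PP^4\times\PP^4\subset\PP^{24}$ and let $L$ be the space of symmetric tensors. Then $X^*$ is the determinantal hypersurface and $L^\perp$ is the space of skew forms. The locus $\Tan(L,X)$ is the diagonal, so again $\Sh_X(L)=X$. A general skew form has corank $1$, while one which is tangent to $X$ off the diagonal has corank $3$. The jump is $2$.
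\end{exem}

The difference between these examples is visible in the projection from $L$.

\begin{defi}\label{mainpart}
Let $\pi:\PP^N\setminus L\to\PP^k$ be the projection from $L$ and let $Y$ be the closure of $\pi(X\setminus L)$. Let $X^0\subset X_\sm\setminus L$ be the dense open set where $\pi$ is a submersion to $Y_\sm$. The \textbf{\emph{fiber}} $X_y$ is the closure of $X^0\cap\pi^{-1}(y)$. The \textbf{\emph{main tangency locus}} $Z_H$ of a hyperplane $H\supset L$ is the closure of $X^0\cap\Tan(H,X)$.
\end{defi}

A hyperplane $H\supset L$ corresponds to a hyperplane $\bar H\subset\PP^k$. It is tangent to $X$ at $x\in X^0$ if and only if $\bar H$ is tangent to $Y$ at $\pi(x)$. Hence $\langle L,T_{X,x}\rangle\neq\PP^N$ for general $x$ if and only if $Y\neq\PP^k$. In this case, a general hyperplane containing $L$ and a general tangent space is a general point $h$ of $Y^*\subset L^\perp$, and
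$$Z_H=\overline{X^0\cap\pi^{-1}(M)},\qquad\text{where } M=\Tan(\bar H,Y).$$
The pairs $(x,h)$ with $x\in X^0$ and $H\supset\langle L,T_{X,x}\rangle$ form an irreducible variety. So all components of a general $Z_H$ have the same dual defect, which we denote by $\df(Z_H)$. The same holds for a general $X_y$.

\begin{defi}
The \textbf{\emph{relative class}} of an irreducible subvariety $Z\subset X$ is
$$c_L(Z)=\begin{cases}\deg Z^*-\mult_{L^\perp}Z^*&\text{if }\df(Z)=\delta,\\ 0&\text{otherwise.}\end{cases}$$
For a reducible variety we add the relative classes of the components.
\end{defi}

Here $Z^*$ is taken in ${\PP^N}^*$, so a linear space of dimension $e$ has defect $e$. We have $\deg Z^*=\mult_aZ^*$ exactly when $Z^*$ is a cone with vertex $a$, that is, when $Z\subset A$. Therefore, for irreducible $Z$,
\begin{equation}\label{pos}
c_L(Z)>0\iff \df(Z)=\delta\ \text{ and }\ Z\not\subset L.
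\end{equation}
Our main result is the following.

\begin{theo}\label{main}
Assume that $\langle L,T_{X,x}\rangle\neq\PP^N$ for a general point $x\in X$, and let $H$ be a general hyperplane containing this space. Put $y=\pi(x)$ and $M=\Tan(\bar H,Y)$.

i) We have $j_L(H)\geq c_L(Z_H)$. Moreover $j_L(H)>0$ if $\df(X_y)\leq\df(X)$.

ii) If $M\subset Y_\sm$, then
$$j_L(H)=c_L(Z_H).$$
In particular, the multiplicity jumps if and only if $\df(Z_H)=\df(X)$.

iii) The condition in ii) is optimal. Every irreducible, non-degenerate variety $Y\subsetneq\PP^k$ whose general tangency locus meets $Y_\sing$ arises from a pair $(X,L)$ with $X$ smooth, $X^*$ a hypersurface and $j_L(H)>c_L(Z_H)$.
\end{theo}

The condition $M\subset Y_\sm$ holds if $Y$ is smooth. It also holds, whatever the singularities of $Y$, if $Y^*$ is a hypersurface, and then $Z_H=X_y$. In Example \ref{first} i), $Y$ is a conic and $Z_H$ is a line, so $c_L(Z_H)=0$. In Example \ref{first} ii), we have $Y=\mathbb G(1,4)$ and $Z_H=\PP^2\times\PP^2$, so $c_L(Z_H)=3-1=2$.

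\subsection{Arbitrary Hyperplanes}

There is also an exact formula with no hypothesis on $Y$ or $H$. It involves the embedded parts of the tangency locus, and a term concentrated on $L$.

\begin{defi}\label{cycle}
Let $\sum e_\alpha[E_\alpha]$ be the cycle of the exceptional divisor of the blow-up of $I(X)$ along the scheme $q^{-1}(h)$. Let $Z_\alpha\subset X$ be the image of $E_\alpha$. The \textbf{\emph{tangency cycle}} of $H$ is $\sum e_\alpha[Z_\alpha]$.
\end{defi}

The $Z_\alpha$ cover $\Tan(H,X)$, so each irreducible component of $\Tan(H,X)$ is one of them.

\begin{defi}\label{iota}
Let $H\supset L$ be a hyperplane. Choose a general hyperplane $A\supset L$, a general linear space $K$ of codimension $\delta$ and a general hyperplane $G$. For small $\varepsilon\neq0$, consider the critical points of $g/a$ on the manifold
$$\big((X\cap K)_\sm\setminus A\big)\cap\{h=\varepsilon a\}.$$
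The \textbf{\emph{absorption number}} $\iota_L(H)$ is the number of these points whose critical value tends to infinity as $\varepsilon\to0$.
\end{defi}

We will see that there are finitely many critical points, and that those which are counted converge to points of $L$.

\begin{theo}\label{formula}
For every hyperplane $H\supset L$, we have
$$j_L(H)=\sum_\alpha e_\alpha\,c_L(Z_\alpha)+\iota_L(H).$$
In particular, $j_L(H)=0$ if and only if $\iota_L(H)=0$ and every $Z_\alpha\not\subset L$ has dual defect larger than $\delta$.
\end{theo}

The next statement contains the theorem of \cite{Ab}. Its proof follows the strategy of that paper, and we need it for part i) of Theorem \ref{main}.

\begin{prop}\label{shadow}
Let $H\supset L$ satisfy $j_L(H)=0$, and let $Z$ be an irreducible component of $\Tan(H,X)$. Then the tangency locus with $Z$ of a general point of $Z^*$ contains a $\delta$-plane of $\Tan(L,X)$. In particular,
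$$\Tan(H,X)\subset\Tan(L,X)\cup\Sh_X(L).$$
\end{prop}

For smooth $X$, the multiplicity of $X^*$ at a point was expressed through Milnor numbers by Dimca \cite{Di} and Parusi\'nski \cite{Pa}, and through Segre classes by Aluffi and Cukierman \cite{AC}. The tangency cycle is dual to the aur\'eole of L\^e and Teissier \cite{LT}. The study of dual varieties by integrating Euler obstructions over hyperplanes goes back to Ernstr\"om \cite{Er}. For $\delta=0$, the relative class is a linear optimization degree in the sense of \cite{MRWW}; see \cite[Theorem 1.2]{Go}. Limits of critical points, in the spirit of Definition \ref{iota}, are studied in \cite{MRW}.

\medskip

Section 2 contains the proofs of the above results, except for part iii) of Theorem \ref{main}, which is proved in the appendix. Section 3 gives applications, and shows that the criterion in part ii) can also fail when $M$ meets $Y_\sing$.

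\section{Proof of the Main Theorem}

We write $\CC_z(Z)$ for the embedded tangent cone of $Z$ at $z$, and $|\CC_z(Z)|$ for its support. The proof has three steps.
\begin{itemize}
\item[--] We express $\CC_h(X^*)$ in terms of the tangency cycle.
\item[--] We identify the jump with the multiplicity of a plane curve and sort its branches by their tangents. This gives Theorem \ref{formula} and the lower bound.
\item[--] We write the jump as a difference of Euler integrals on $Y$, and show that this difference is an integral over $M$. This gives the equality.
\end{itemize}

\subsection{Tangent Cones and General Linear Sections}

We begin with a classical form of Bertini's theorem.

\begin{lem}\label{bertini}
Let $W\subset{\PP^N}^*$ be an irreducible subvariety.

i) Let $Z$ be an irreducible variety with $W\subset Z^*$. For general $\xi\in W$, we have $\Tan(\xi,Z)\subset T_{W,\xi}^\perp$.

ii) Let $\rho:B\to\PP^N$ be a morphism with $B$ smooth. For general $\xi\in W$, if $\rho^*\xi$ vanishes to order at least $2$ at $b$, then $\rho(b)\in T_{W,\xi}^\perp$.
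\end{lem}

\begin{proof}
In case i), let $\Sigma$ be the set of $(\xi,z)\in I(Z)$ with $\xi\in W$. In case ii), let $\Sigma$ be the set of $(\xi,b)\in W\times B$ such that $\rho^*\xi$ vanishes to order at least $2$ at $b$, and put $z=\rho(b)$. Along every arc in $\Sigma$ we have $\xi(z)=0$ and $\xi(\dot z)=0$. In case i), this is because the contact form vanishes on a resolution of $I(Z)$, to which arcs lift after reparametrization. Hence $\dot\xi(z)=0$.

Stratify $\Sigma$ into smooth pieces. By generic smoothness, each piece is submersive over $W$ at all its points above a general $\xi$. So $\dot\xi$ can be any tangent vector to $W$.
\end{proof}

The hyperplane $H$ is the projective space dual to $\PP_h$, the space of lines of ${\PP^N}^*$ through $h$. The exceptional divisor in Definition \ref{cycle} lies in $\PP_h\times H$. Since $I(X)$ is also the conormal variety of $X^*$, the theorem of L\^e and Teissier for the germ $(X^*,h)$ reads as follows.

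\begin{theo}[{\cite[\S2.1]{LT}}]\label{LT}
Each $E_\alpha\subset\PP_h\times H$ is the conormal variety of $Z_\alpha\subset H$.
\end{theo}

\begin{cor}\label{cone}
For all $\alpha$ we have $Z_\alpha^*\subset|\CC_h(X^*)|$, hence $\df(Z_\alpha)\geq\delta$. Moreover
$$[\CC_h(X^*)]=\sum_{\df(Z_\alpha)=\delta}e_\alpha[Z_\alpha^*].$$
\end{cor}

\begin{proof}
Let $\tilde I$ be the blow-up of $I(X)$, with exceptional divisor $E$. It has a morphism $\tilde q$ to the blow-up of $X^*$ at $h$, and $E$ is the pull-back of the projectivized tangent cone $E'\subset\PP_h$. By Theorem \ref{LT}, $\tilde q(E_\alpha)$ is the projectivization of the cone $Z_\alpha^*$. This gives the first assertion.

Let $\zeta$ be the hyperplane class of $\PP^N$. The general fiber of $\tilde q$ is a $\delta$-plane, so $\tilde q_*(\zeta^\delta\cap[\tilde I])$ is the fundamental class. By the projection formula, $[E']=\tilde q_*(\zeta^\delta\cap[E])$ in the top Chow group of $E'$, which is free on the components. Finally, $\tilde q_*(\zeta^\delta\cap[E_\alpha])$ equals $[\tilde q(E_\alpha)]$ if $\df(Z_\alpha)=\delta$, and is zero otherwise.
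\end{proof}

The following standard facts reduce our computations to hypersurfaces.

\begin{lem}\label{section}
Let $Z\subsetneq\PP^N$ be irreducible with $\df(Z)\geq\delta$, let $a\in{\PP^N}^*$ be any point, and let $K$ be a general linear space of codimension $\delta$. Then $(Z\cap K)^*$ is the cone over $Z^*$ with vertex $K^\perp$. It is a hypersurface if and only if $\df(Z)=\delta$. In this case it has the same degree and the same multiplicity at $a$ as $Z^*$, and the cycle of its tangent cone at $a$ is the cone over $[\CC_a(Z^*)]$ with vertex $K^\perp$.
\end{lem}

\begin{proof}
At a general point $z\in Z\cap K$ we have $T_{Z\cap K,z}^\perp=\langle T_{Z,z}^\perp,K^\perp\rangle$. These spaces $T_{Z,z}^\perp$ sweep out a dense subset of $Z^*$, because $K$ meets every tangency locus of $Z$. This gives the first two assertions.

Assume that $\df(Z)=\delta$. The general space $K^\perp$ has dimension $\delta-1$, so it misses the join of $a$ and $Z^*$, which contains $|\CC_a(Z^*)|$. The projection from $K^\perp$ is thus finite and birational on $Z^*$, it is finite on the tangent cone, and it identifies no other point of $Z^*$ with $a$. Such a projection preserves degrees and pushes $[\CC_a(Z^*)]$ forward to the cycle of the tangent cone of the image.
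\end{proof}

\subsection{The Residual Plane Curve}

Fix a hyperplane $H\supset L$ and choose $A,K,G$ as in Definition \ref{iota}. Put $m=\mult_{L^\perp}X^*$, $X'=X\cap K$ and $D=(X')^*$. By Lemma \ref{section} and Corollary \ref{cone}, $D$ is a hypersurface with $\mult_{L^\perp}D=m$ and $\mult_hD=m+j_L(H)$. Moreover
\begin{equation}\label{coneD}
[\CC_h(D)]=\sum_{\df(Z_\alpha)=\delta}e_\alpha[(Z_\alpha\cap K)^*],
\end{equation}
and therefore
\begin{equation}\label{outer}
\deg\CC_h(D)-\mult_a\CC_h(D)=\sum_\alpha e_\alpha c_L(Z_\alpha).
\end{equation}
Let $F$ be the equation of $D$.

\begin{proof}[Proof of Theorem \ref{formula}]
Consider the line $\ell=\langle h,a\rangle$ and the plane $\Pi=\langle h,a,g\rangle$. As $g$ is general, we have
$$F(h+sa+tg)=t^mR(s,t),$$
where $t$ does not divide $R$. Denote also by $R$ the projective plane curve $D\cdot\Pi-m\ell$. The plane $\Pi$ is a general fiber of the projection from $\ell$. It follows that $R$ is reduced and that the preimage of $R\setminus\ell$ in $I(X')$ is a curve. It also follows that all but finitely many points of this curve lie in any given dense open subset of $I(X')$. So a general point of a component of $R$ is a smooth point of $D$, tangent to $X'$ at a single point $x\in X'_\sm\setminus A$.

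Let $F_h$ be the equation of $\CC_h(D)$. The binary form $F_h(sa+tg)$ is non-zero, so it is the initial form of $t^mR$. The exponent of $t$ in it is $\mult_a\CC_h(D)$. Hence $\mult_hR=j_L(H)$, and the branches of $R$ at $h$ which are not tangent to $\ell$ have total multiplicity \eqref{outer}. It remains to show that the branches tangent to $\ell$ have total multiplicity $\iota_L(H)$.

A point $x$ of the manifold in Definition \ref{iota} is critical for $g/a$ exactly when some hyperplane of $\Pi\setminus\ell$ is tangent to $X'$ at $x$. So the critical points are the points of tangency $x$ of the members of $R\setminus\ell$ for which $(h/a)(x)=\varepsilon$. For small $\varepsilon\neq0$ they are finite in number. By reflexivity, $(h(x):a(x):g(x))$ are the coordinates of the tangent line to $R$.

A branch at $h$ tangent to $\ell$, of multiplicity $e$, has a Puiseux expansion $t=\varphi(s)$ in powers of $s^{1/e}$, of order $\nu>1$. Along it we have
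$$(h(x):a(x):g(x))=(s\varphi'-\varphi:-\varphi':1),$$
and so
$$\frac ha(x)=-\Big(1-\frac1\nu\Big)s+\cdots,\qquad \frac ga(x)=-\frac1{\varphi'}\longrightarrow\infty .$$
This branch provides exactly $e$ of the points counted by $\iota_L(H)$. All the points obtained in this way are distinct, since a reduced plane curve without linear components is birational to its dual.

Conversely, consider a family of critical points with $h/a=\varepsilon\to0$ and $a/g\to0$. It defines a branch of the dual curve of $R$, centered at $(0:0:1)$ and tangent to the line where the first coordinate vanishes. By biduality, it comes from a branch of $R$ centered at $h$ and tangent to $\ell$. This proves the formula. The second assertion follows from \eqref{pos} and Corollary \ref{cone}.
\end{proof}

Let us check that the points counted by $\iota_L(H)$ converge to $L$. Take $a'\in L^\perp$ and replace $a$ by $a+\tau a'$. Since $a$ is general, $\varphi$ depends holomorphically on $\tau$, with constant order $\nu$. Differentiating $F(h+s(a+\tau a')+\varphi g)=0$ with respect to $\tau$ gives
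$$\frac{a'}{g}(x)=-\frac1s\frac{\partial\varphi}{\partial\tau}\longrightarrow0 .$$
So every $a'\in L^\perp$ vanishes at the limit point.

\begin{proof}[Proof of Proposition \ref{shadow}]
We first show that $Z_\alpha\subset\Tan(L,X)$ whenever $\df(Z_\alpha)=\delta$. At a point of multiplicity $m$, the tangent cone of $D$ is defined by the polar of degree $m$ of $F$, which depends continuously on the point. Since $\mult_hD=m$, the hypersurface $\CC_h(D)$ is the limit of $\CC_a(D)$ as $a$ tends to $h$ along a general line of $L^\perp$.

By the Lagrangian specialization principle \cite{Kl,LT}, the dual of each component of a limit is contained in the limit of the duals of the reduced general members. For general $a\in L^\perp$, formula \eqref{coneD} applied to $A$ gives
$$|\CC_a(D)|^*\subset\Tan(A,X)\subset\Tan(L,X).$$
Hence $Z_\alpha\cap K\subset\Tan(L,X)$. As $K$ is general and $\dim Z_\alpha\geq\delta$, we get $Z_\alpha\subset\Tan(L,X)$.

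By Corollary \ref{cone}, we have $Z^*\subset Z_\alpha^*$ for some $\alpha$ with $\df(Z_\alpha)=\delta$. Let $\xi\in Z^*$ be general. The locus $\Tan(\xi,Z_\alpha)$ contains a limit of general tangency loci of $Z_\alpha$, hence a $\delta$-plane. By Lemma \ref{bertini} i), this plane lies in $T_{Z^*,\xi}^\perp=\Tan(\xi,Z)$. This proves the first assertion.

Passing to the limit, every $x\in Z$ lies in a linear subspace of $Z$ which contains a $\delta$-plane $\Lambda\subset\Tan(L,X)$. If $x\notin\Tan(L,X)$, the space $\langle\Lambda,x\rangle$ shows that $x\in\Sh_X(L)$.
\end{proof}

\subsection{Euler Integrals over Tangent Hyperplanes}

We write $\int_U\phi$ for the integral of a constructible function over a constructible set $U$, with respect to the Euler characteristic. The direct image $(\rho_*\phi)(y)=\int_{\rho^{-1}(y)}\phi$ under any morphism is constructible, and $\int\rho_*\phi=\int\phi$. Let $\Eu_Z$ be the local Euler obstruction of $Z$, extended by zero. It is additive over irreducible components. We use two known results.

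\begin{itemize}
\item[(E1)] Let $Z$ be a closed subvariety of a smooth variety $U$, and let $U'\subset U$ be a smooth subvariety transverse to a Whitney stratification of $Z$. Then $\Eu_{Z\cap U'}=\Eu_Z|_{U'}$. See \cite[\S1]{PP}.
\item[(E2)] Let $Z$ be a closed irreducible subvariety of an affine space and let $f$ be a general affine linear function. The number of critical points of $f$ on $Z_\sm$ is $(-1)^{\dim Z}\int_{\{f\neq0\}}\Eu_Z$. See \cite{STV}, and also \cite{MRWW}.
\end{itemize}

\begin{lem}\label{class}
Let $Z\subsetneq\PP^N$ be irreducible with $\df(Z)\geq\delta$, and let $A\not\supset Z$ be any hyperplane. For general $K$ of codimension $\delta$ and a general hyperplane $G$, we have
$$(-1)^{\dim Z-\delta}\int_{K\setminus(A\cup G)}\Eu_Z=\begin{cases}\deg Z^*-\mult_aZ^*&\text{if }\df(Z)=\delta,\\0&\text{if }\df(Z)>\delta.\end{cases}$$
\end{lem}

\begin{proof}
By (E1) and (E2), the left side counts the critical points of $g/a$ on $(Z\cap K)_\sm\setminus A$. These are the points of this set at which a member of $\langle a,g\rangle\setminus\{a\}$ is tangent. If $(Z\cap K)^*$ is not a hypersurface, a general line through $a$ does not meet it outside $a$, and there is no critical point. Otherwise the line meets it outside $a$ in $\deg(Z\cap K)^*-\mult_a(Z\cap K)^*$ general points, and each gives one critical point. We conclude by Lemma \ref{section}.
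\end{proof}

In the rest of this section $Y\neq\PP^k$. As $Y$ is non-degenerate, it is not linear, so
$$r=\dim Y-\df(Y)\geq1.$$
For general $h\in Y^*$, the linear space $M=\Tan(\bar H,Y)$ has codimension $r$ in $Y$.

\begin{lem}\label{bott}
Let $\rho:B\to Y_\sm$ be a morphism with $B$ smooth, and let $h\in Y^*$ be general. Then $\rho$ is transverse to $M\cap Y_\sm$. Near each point of $\rho^{-1}(M)$ we have $\rho^*h=z_1^2+\dots+z_r^2$, where the $z_i$ are part of a system of local coordinates on $B$.
\end{lem}

\begin{proof}
The variety $B\times_YI(Y)$ is a projective bundle over $B$, of dimension $\dim B+\dim Y^*-r$. By generic smoothness, its fiber over $h$ is empty or smooth of codimension $r$ in $B$.

For $B=Y_\sm$, this fiber is the singular scheme of $Y_\sm\cap\bar H$, which is therefore the reduced scheme $M\cap Y_\sm$. So the Hessian of $h|_Y$ has rank $r$ along it. The Morse--Bott lemma gives $h|_Y=z_1^2+\dots+z_r^2$, where the $z_i$ are local equations of $M$. For arbitrary $B$, the fiber is the scheme $\rho^{-1}(M)$. So the functions $z_i\circ\rho$ have independent differentials.
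\end{proof}

The next proposition is the key to the equality. It holds for every constructible function, which is why the singularities of $X$ and the position of $L$ play no role.

\begin{prop}\label{radon}
Assume that $M\subset Y_\sm$ for general $h\in Y^*$. Let $\phi$ be a constructible function on $Y$. For general $h\in Y^*$ and a general hyperplane $\bar A\subset\PP^k$, we have
$$\int_{Y\cap\bar H}\phi-\int_{Y\cap\bar A}\phi=(-1)^r\int_{M\setminus\bar A}\phi .$$
\end{prop}

\begin{proof}
By resolution of singularities and induction on the dimension of the support, $\phi$ is an integral combination of functions $\rho_*1_B$, with $B$ smooth and projective and $\rho:B\to Y$ a morphism. So we may assume that $\phi=\rho_*1_B$. Put $B_H=\rho^{-1}(\bar H)$, $B_A=\rho^{-1}(\bar A)$ and $\Sigma=\rho^{-1}(M)$. We must prove that
\begin{equation}\label{chi}
\chi(B_H)-\chi(B_A)=(-1)^r\chi(\Sigma\setminus B_A).
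\end{equation}
By Lemma \ref{bertini} ii) with $W=Y^*$, $B_H$ is a smooth divisor outside $\Sigma$. Since $M\subset Y_\sm$, Lemma \ref{bott} describes $B_H$ at every point of $\Sigma$. By Bertini's theorem, $B_A$ is smooth and transverse to $\Sigma$ and to $B_H\setminus\Sigma$.

For small $s\neq0$, the divisor $B_s=\{\rho^*h=s\rho^*a\}$ is smooth, so $\chi(B_s)=\chi(B_A)$. As the family is proper, $\chi(B_s)$ is the integral over $b\in B_H$ of the Euler characteristic of the local Milnor fiber, that is, of the part of $B_s$ in a small ball around $b$. There are three cases.
\begin{itemize}
\item[--] If $b\notin\Sigma\cup B_A$, the Milnor fiber is contractible.
\item[--] If $b\in B_A$, it is given in suitable coordinates by $sw=z_1$ or by $sw=z_1^2+\dots+z_r^2$. These equations are weighted homogeneous in $(z,w)$, so it is again contractible.
\item[--] If $b\in\Sigma\setminus B_A$, it has the homotopy type of a sphere of dimension $r-1$, with Euler characteristic $1-(-1)^r$.
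\end{itemize}
Adding these contributions gives \eqref{chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts i) and ii)]
i) The components of $Z_H$ are components of $\Tan(H,X)$, so they occur in the tangency cycle. The inequality follows from Theorem \ref{formula}. Note also that $\df(Z_H)\geq\delta$, by Corollary \ref{cone}.

Assume that $j_L(H)=0$. The point $x$ is a general point of a component $Z$ of $Z_H$, and also of a component of $X_y\subset Z_H$. Let $\xi$ be a general hyperplane tangent to $Z$ at $x$. By Proposition \ref{shadow}, the linear space $\Tan(\xi,Z)$ contains a $\delta$-plane $\Lambda\subset L$. The $(\delta+1)$-plane $\langle\Lambda,x\rangle$ then lies in $X_y$, and $\xi$ is tangent to $X_y$ along it.

Now $T_{X_y,x}=T_{Z,x}\cap\langle L,x\rangle$. So a general hyperplane tangent to $X_y$ at $x$ has equation $\xi+\xi'$, with $\xi$ as above and $\xi'$ vanishing on $\langle L,x\rangle\supset X_y$. It is also tangent to $X_y$ along $\langle\Lambda,x\rangle$. Hence $\df(X_y)>\delta$.

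\medskip

ii) The variety $U=\pi^{-1}(Y_\sm)\subset\PP^N\setminus L$ is smooth. It contains $X\cap U$ as a closed subvariety, and $\pi^{-1}(M)$ as a smooth subvariety of codimension $r$. Fix a Whitney stratification of $X\cap U$ in which $X^0$ is a union of strata. By Lemma \ref{bott}, $\pi^{-1}(M)$ is transverse in $U$ to every stratum. So $X\cap\pi^{-1}(M)$ has pure dimension $n-r$, and $X^0$ meets each of its components. Using (E1), we obtain
\begin{equation}\label{restr}
X\cap\pi^{-1}(M)=Z_H\setminus L,\qquad \Eu_X=\Eu_{Z_H}\ \text{ on }Z_H\setminus L.
\end{equation}
Choose general $A\supset L$, $K$ and $G$, and define a constructible function on $Y$ by
$$\phi=\pi_*\big(\Eu_X\cdot1_{K\setminus(G\cup L)}\big).$$
Since $H$ and $A$ contain $L$, Lemma \ref{class} applied to $X$ gives
\begin{align*}
\deg X^*-\mult_hX^*&=(-1)^{n-\delta}\int_{Y\setminus\bar H}\phi,\\
\deg X^*-\mult_aX^*&=(-1)^{n-\delta}\int_{Y\setminus\bar A}\phi.
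\end{align*}
We subtract these equalities. Then we use in turn Proposition \ref{radon}, formula \eqref{restr}, and Lemma \ref{class} for the components of $Z_H$:
\begin{align*}
j_L(H)&=(-1)^{n-\delta}\Big(\int_{Y\cap\bar H}\phi-\int_{Y\cap\bar A}\phi\Big)\\
&=(-1)^{n-r-\delta}\int_{M\setminus\bar A}\phi\\
&=(-1)^{n-r-\delta}\int_{K\setminus(A\cup G)}\Eu_{Z_H}\;=\;c_L(Z_H).
\end{align*}
Lemma \ref{class} takes $(K,G)$ general with respect to $(H,A)$, while Proposition \ref{radon} takes $(H,A)$ general with respect to $(K,G)$. These requirements are compatible. Indeed, each equality compares constructible functions of $(H,A,K,G)$ and holds on a dense subset of the irreducible parameter space, so it holds on a dense open subset. The last assertion follows from \eqref{pos}.
\end{proof}

\section{Corollaries and Open Questions}

In this section $Y\neq\PP^k$ and $h$ is a general point of $Y^*$.

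\subsection{Initial Forms of Discriminants}

Suppose that $X^*$ and $Y^*$ are hypersurfaces, with equations $\Delta_X$ and $\Delta_Y$. Choose coordinates $(u,v)$ on ${\PP^N}^*$ such that $L^\perp=\{v=0\}$. Let $\operatorname{in}_L\Delta_X$ be the part of $\Delta_X$ of lowest degree in $v$. If $L^\perp\not\subset X^*$, this is the restriction of $\Delta_X$ to $L^\perp$. The divisibility of this restriction by powers of $\Delta_Y$ is studied in \cite[Chapter 1, \S4]{GKZ} and \cite[\S2]{HO}. Borovik and Briand \cite{BB} describe the factors of initial forms of discriminants by means of a Whitney stratification of the degeneration. We obtain the exponent of $\Delta_Y$ from the general fiber alone.

\begin{cor}
If $X^*$ and $Y^*$ are hypersurfaces, the exponent of $\Delta_Y$ in $\operatorname{in}_L\Delta_X$ is exactly $c_L(X_y)$.
\end{cor}

\begin{proof}
Put $c=c_L(X_y)$, and let $m=\mult_{L^\perp}X^*$ be the degree of $\operatorname{in}_L\Delta_X$ in $v$. By Theorem \ref{main} ii), $\Delta_X$ has order $m+c$ at $h$. So the coefficients of $\operatorname{in}_L\Delta_X$, which are polynomials in $u$, have order at least $c$ at $h$. By Corollary \ref{cone},
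$$\mult_{L^\perp}\CC_h(X^*)=m+c-\sum_\alpha e_\alpha c_L(Z_\alpha)\leq m.$$
Hence the equation of $\CC_h(X^*)$ has a term of degree $m$ in $v$, and one of these coefficients has order exactly $c$. As $h$ is a general point of $Y^*$, the result follows.
\end{proof}

\subsection{Linear Spaces without a Jump}

Abuaf calls $L^\perp$ an unexpected equisingular linear space when $X^*$ is a hypersurface and the multiplicity does not jump at the general point of any $\langle L,T_{X,x}\rangle^\perp$. He studies the case where $X$ is smooth, $L$ is a divisor on $X$ and the multiplicity is $2$ \cite[\S3.2]{Ab}. We consider the same condition for general $x$. If $X^*$ and $Y^*$ are hypersurfaces, Theorem \ref{main} says that it holds exactly when the general fiber $X_y$ is dual defective. For surfaces the answer needs no assumption at all.

\begin{cor}
Let $X$ be a surface, possibly singular. Then $j_L(H)=0$ if and only if $X^*$ is a hypersurface and $X$ is covered by lines meeting $L$.
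\end{cor}

\begin{proof}
If $j_L(H)=0$, then $\df(X_y)>\delta$ by Theorem \ref{main} i). As $Y$ is not a point, $\dim X_y\leq1$. So $\delta=0$ and $X_y$ is a union of lines. They lie in $\langle L,x\rangle$, so they meet $L$. Conversely, suppose that such lines cover $X$ and that $\delta=0$. Then $Y$ is a non-linear curve, so $Y^*$ is a hypersurface, and $Z_H=X_y$ is a union of lines. Theorem \ref{main} ii) gives $j_L(H)=0$.
\end{proof}

Already for threefolds, if $M$ meets $Y_\sing$, the varieties $X$, $Y$ and $Z_H$ need not determine whether there is a jump.

\begin{exem}\label{kappa}
Let $c=(c_0,c_1)$ and $u=(u_0,u_1)$. Let ${\PP^{10}}^*$ be the space of pairs $(l,Q)$, where $l(c)$ is a linear form and $Q(c,u)$ is a form of bidegree $(2,2)$. Let $X\subset\PP^{10}$ be the threefold swept out by the functionals
$$(l,Q)\longmapsto\lambda\, l(c)+Q(c,u).$$
A pair with $l\neq0$ is tangent at a general point $(\lambda,c,u)$ when $l(c)=0$, $\partial_uQ=0$ and $\lambda\,\partial_cl+\partial_cQ=0$. Given the first two conditions, the third has a unique solution $\lambda$, by Euler's identity. So $X^*$ is the hypersurface with equation
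$$\operatorname{disc}_uQ(c_l,u)=0,\qquad\text{where } c_l=(l_1,-l_0).$$
This equation is irreducible, since it is a quadric of rank $3$ in $Q$ for each $l\neq0$. It is homogeneous of degree $4$ in $l$. For $\kappa\in\mathbb C$, define $L_\kappa^\perp$ by
$$l=0,\qquad Q=\alpha(c)(u_0^2+\kappa u_1^2)+\beta\,c_0c_1u_1^2,$$
where $\alpha$ is any quadratic form and $\beta\in\mathbb C$.

For all $\kappa$, $Y$ is the same quadric cone in $\PP^3$, and $h\in Y^*$ when $\beta=0$ and $\alpha$ has a double root $c^*$. Then $Z_H$ is the quadric cone $\{c=c^*\}\subset X$. Neither $Z_H$ nor $L_\kappa\cap\langle Z_H\rangle$ depends on $\kappa$, and $c_{L_\kappa}(Z_H)=0$. On $L_\kappa^\perp$ we have
$$\operatorname{disc}_uQ=-4\alpha\,(\kappa\alpha+\beta c_0c_1).$$
So the multiplicity of $X^*$ is $4$ at a general point of $L_\kappa^\perp$. At $h$, it is $4$ if $\kappa\neq0$ and $5$ if $\kappa=0$.
\end{exem}

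Thus the extra terms of Theorem \ref{formula} cannot be dropped, even if one only asks whether the jump vanishes. We leave two questions open. For $M\not\subset Y_\sm$, is there a closed formula for $j_L(H)-c_L(Z_H)$ in terms of the degenerations of $X_y$ over $M\cap Y_\sing$? Can one classify the smooth varieties of Picard number one which admit a linear space without a jump?

\appendix
\setcounter{theo}{0}
\renewcommand{\thetheo}{\thesection.\arabic{theo}}

\section{Tangency Loci which Meet the Singular Locus}

We prove here part iii) of Theorem \ref{main}. Let $Y\subsetneq\PP^k$ be irreducible and non-degenerate, of dimension $n$, and put $r=n-\df(Y)$. Assume that $M=\Tan(\bar H,Y)$ meets $Y_\sing$ for general $h\in Y^*$. Among the irreducible closed subvarieties of $Y_\sing$ met by the general $M$, choose one of minimal dimension and call it $S$.

By minimality, the general $M$ misses any given proper closed subset of $S$. So $M\cap S$ is finite, and a point $y\in M\cap S$ lies in any given dense open subset of $S$. Let $f=h/a$ be a local equation of $\bar H$ at $y$.

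\begin{lem}\label{branch}
The point $y$ is a critical point of $f|_S$, and $\dim S\leq r$. If $\dim S=r$ and this critical point is non-degenerate, then the germ $(Y,y)$ has a smooth analytic component which contains $(M,y)$.
\end{lem}

\begin{proof}
Let $p_Y:I(Y)\to Y$ be the projection. Each component of $p_Y^{-1}(S)$ which dominates $Y^*$ is generically finite over $Y^*$ and dominates $S$. By generic smoothness, the set $p_Y^{-1}(S)$ is, near $(h,y)$, the graph of a submersion $\eta:(Y^*,h)\to(S,y)$. The contact form vanishes on this graph. So $\eta(h')$ is a critical point of $(h'/a)|_S$ for all $h'\in Y^*$ near $h$.

The fiber $p_Y^{-1}(y)$ has dimension $\dim Y^*-\dim S$ at $(h,y)$. This is at least $\dim I(Y)-n=\dim Y^*-r$. Hence $\dim S\leq r$.

Now assume that $\dim S=r$ and that the critical point is non-degenerate. Differentiating the critical point equation along a tangent vector $\dot h$ to $Y^*$ gives
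$$\operatorname{Hess}_y(f|_S)\big(d\eta(\dot h),\,\cdot\,\big)=-d_y(\dot h/a)|_S.$$
The left side runs over all cotangent vectors to $S$ at $y$, and every $\dot h$ vanishes on $M$. So $S$ and $M$ have no common non-zero tangent vector at $y$.

The variety $I(Y)$ is smooth at $(h,y)$, because $h$ is a smooth point of $Y^*$. The image of the differential of $I(Y)\to\PP^k$ at this point contains the tangent spaces of $S$ and $M$. So the rank is at least $r+\df(Y)=n$, which is the maximal rank. By the constant rank theorem, the image of the germ of $I(Y)$ is a smooth germ of dimension $n$. It lies in $Y$ and contains $(M,y)$.
\end{proof}

\begin{lem}\label{hessian}
Let $X$ be smooth and let $\Sigma$ be the singular scheme of $X\cap H$. Let $\Phi\subset\Sigma$ be an irreducible subvariety of codimension $r+1$ in $X$. Assume that each irreducible component of $\Sigma$ containing $\Phi$ has codimension $r$ and is generically reduced. If $\Phi$ does not occur in the tangency cycle of $H$, then the Hessian of $h|_X$ has rank $r$ at a general point of $\Phi$.
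\end{lem}

\begin{proof}
The first step is an argument of Cowsik and Nori \cite{CN}. The map $p$ identifies $q^{-1}(h)$ with $\Sigma$. Let $\OO$ be the regular local ring of $I(X)$ at the generic point of $\Phi$, and let $\mathfrak a\subset\OO$ be the ideal of $q^{-1}(h)$. Its height is $\dim\OO-1$.

No component of the exceptional divisor has image $\Phi$, so the analytic spread of $\mathfrak a$ is less than $\dim\OO$. Hence $\mathfrak a$ has a reduction $\mathfrak b$ generated by a regular sequence. At a minimal prime of $\mathfrak a$, the ideal $\mathfrak b$ is a reduction of the maximal ideal of a regular local ring, so it is that maximal ideal. Since $\mathfrak b$ is unmixed, it is radical, and $\mathfrak a=\mathfrak b$.

Thus $\Sigma$ is a reduced local complete intersection at a general point $b\in\Phi$. Its ideal $J\subset\OO_{X,b}$ is generated by a regular sequence $z_1,\dots,z_r$. The module $J/J^2$ is free over $\OO_{X,b}/J$, so $J^2$ has no embedded prime. A local equation $\psi$ of $X\cap H$ lies in $J^2$ at the generic points of $\Sigma$, hence $\psi\in J^2$. Write $\psi=\sum\gamma_{ij}z_iz_j$ with $(\gamma_{ij})$ symmetric. Then
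$$\partial_l\psi\equiv2\sum_{i,j}(\partial_lz_i)\,\gamma_{ij}\,z_j\pmod{J^2}.$$
These derivatives generate $J/J^2$, so the matrices $(\partial_lz_i)$ and $(\gamma_{ij})$ both have rank $r$ at $b$. The Hessian of $\psi$ at $b$ is $2\sum\gamma_{ij}\,dz_i\,dz_j$, which therefore has rank $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part iii)]
Take a log resolution of $Y$ and of the ideal $\mathcal I_S$, followed by a Kawamata covering \cite[Proposition 4.1.12]{La}. This gives a smooth projective variety $X$ and a generically finite surjection $\rho:X\to Y$ such that $\mathcal I_S\cdot\OO_X=\OO_X(-3\Theta)$, for an effective divisor $\Theta$.

Let $\mathcal A$ be a very ample line bundle on $X$, and embed $X$ by the complete linear system of $\rho^*\OO(1)\otimes\mathcal A^2$. Then $X$ contains no line. So all its irreducible subvarieties, including $X$ itself, have dual defect $0$. Let $\sigma$ be a general section of $\mathcal A^2$, and define $L$ by
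$$L^\perp=\PP\big(\sigma\cdot\rho^*H^0(\PP^k,\OO(1))\big).$$
Then $X\cap L=\{\sigma=0\}$, and the projection from $L$ induces $\rho$.

Let $h\in Y^*$ be general and suppose that $j_L(H)=c_L(Z_H)$. By \eqref{pos} and Theorem \ref{formula}, the components of $Z_H$ are then the only members of the tangency cycle which are not contained in $L$. In particular, $\Tan(H,X)$ coincides with $Z_H$ outside $L$. By Lemma \ref{bott}, these components have codimension $r$, and the singular scheme of $X\cap H$ is generically reduced along them.

Take $y\in M\cap S$. Let $\Phi$ be any irreducible component of $\rho^{-1}(y)$ and let $b\in\Phi$ be general. Since $y$ is general in $S$, we have $\dim\Phi=n-1-\dim S$ and $b\notin L$. For the same reason, the support of $\Theta$ is smooth at $b$ and submersive over $S$. Choose local coordinates $(u,w)$ on $\PP^k$ at $y$ with $S=\{w=0\}$, and a local equation $t$ of the support of $\Theta$. Then $(u\circ\rho,t)$ is part of a coordinate system at $b$, and $t^3$ divides $w\circ\rho$. Hence
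\begin{equation}\label{local}
f\circ\rho\equiv f|_S(u\circ\rho)\pmod{t^3}.
\end{equation}
By Lemma \ref{branch}, $H$ is therefore tangent to $X$ at $b$, so $\Phi\subset Z_H$. As $\Phi$ does not meet $X^0$, we have $\dim\Phi<n-r$. Together with $\dim S\leq r$, this gives $\dim S=r$ and $\operatorname{codim}\Phi=r+1$. In particular, $\Phi$ does not occur in the tangency cycle.

By Lemma \ref{hessian} and \eqref{local}, the Hessian of $f|_S$ at $y$ has rank $r$. By Lemma \ref{branch}, the germ $(Y,y)$ has a smooth component $Y_1\supset(M,y)$. Since $y\in Y_\sing$, it has a second component $Y_2$.

The morphism $\rho$ factors through a surjection onto the normalization of $Y$. So we may choose $\Phi$ above the point of the normalization which corresponds to $Y_2$. A neighborhood of $b$ is then mapped into $Y_2$. As $b\in Z_H$, there are points of $X^0\cap\rho^{-1}(M)$ arbitrarily close to $b$. Their images are smooth points of $Y$ which lie in $Y_1\cap Y_2$, and this is impossible. By part i), we conclude that $j_L(H)>c_L(Z_H)$.
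\end{proof}

\end{document}
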